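# Ohana trees for the full λ-calculus: meet the extended family

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohana trees refine Böhm trees by remembering the variables that a computation hides in a meaningless subterm or pushes into infinity. They induce an equational theory of the λI-calculus, but their equality is not a congruence once erasure is allowed. Cerda, Manzonetto and Saurin left open how to repair them on the full λ-calculus. They also asked whether the relational model with infinite multiplicities is described by some notion of evaluation tree.

We answer the first question by introducing *extended Ohana trees*, whose labels record the normal forms from which a term can be generated. We prove that they induce a λ-theory of the full calculus which refines Ohana tree equality. This theory has finite approximants with a decidable order, a continuity theorem, and an axiomatization by three principles.

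The second question has a negative answer. Equality in that model is not recursively enumerable, even between λI-terms whose only redexes are copies of Ω. Hence it is captured by no notion of tree that is finite and effective on such terms.

## 1. Introduction

Böhm trees [Bar84] and Lévy–Longo trees [Lév76, Lon83] describe a program by the stable output of its evaluation. They can lose a variable that no reduction ever erases, such as $x$ in $\Omega x$. The *Ohana trees* of Cerda, Manzonetto and Saurin [CMS25] prevent this loss by labelling each subtree with the free variables of the term that produced it. Equality of these trees is a theory of the λI-calculus.

Extending the construction to all λ-terms is a stated aim of [CMS25]. The obvious attempt keeps only the *permanent* variables, and it fails [CMS25, §3.3]. For $\mathsf W=\lambda xy.yxy$, the terms
$$\lambda z.\mathsf W(zv_1v_2)\mathsf W\qquad\text{and}\qquad \lambda z.\mathsf W(zv_2v_1)\mathsf W \tag{1}$$
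both have the tree $\bot_{\{v_1,v_2\}}$. After application to $\mathsf K$, the first retains only $v_1$ and the second only $v_2$. A tree must therefore remember how the hidden variables are applied to one another. These hidden expressions can contain further meaningless terms, and they can keep changing along the reduction.

**Trees for the full λ-calculus.** The permanent variables of $M$ lie among $\vec x$ exactly when $M=_\beta G\vec x$ for a closed $G$. We replace the variables $\vec x$ by a larger class of normal forms, called *generators*. The *memory* of $M$ collects the finite families of generators from which $M$ can be obtained in this way. The extended Ohana tree of $M$ is its Lévy–Longo tree labelled with memories (Section 3).

Our main result is that equality of these trees is a λ-theory (Theorem 4.2 and Corollary 4.7). The associated preorder is the least compatible preorder containing β-conversion in which:

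1. $\Omega$ is below every closed term;
2. $\Omega(\lambda x.M)$ is equivalent to $\Omega(M[\Omega/x])$;
3. a term is below every upper bound of its reducts with their redexes frozen.

Each tree is determined by a directed set of finite approximants (Theorem 4.8). Its labels may themselves be limits, and this cannot be avoided by passing to a coarser theory that still remembers variables (Proposition 4.9).

**The model with infinite multiplicities.** The relational model $\mathcal E$ of Carraro, Ehrhard and Salibra [CES10] also detects hidden variables. It inspired Ohana trees, and [CMS25, §7.2] asks for evaluation trees capturing its theory, expecting that they exist. In Section 5 we reduce Hilbert's tenth problem to inequality in $\mathcal E$, using terms that reduce only to themselves (Theorem 5.1). The question does not fix a definition of evaluation tree. Our answer applies to every notion under which these terms receive computable finite trees that can be compared effectively.

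**Related works.** Besides [CMS25], the closest work is that of Honsell and Ronchi Della Rocca [HR92] on non-sensible Scott models, including Park's model [Par76]. From it we take the ideas of freezing redexes instead of erasing them, and of regarding $\Omega$ as the least closed term. We use the inside-out reductions of Welch and Lévy [Wel75, Lév76], and a context lemma in the style of [Mil77, MT91]. The extraction of generators resembles fully lazy λ-lifting [Hug82]. Clocked trees [EHKP14] also refine Böhm trees, but their annotations change under reduction. In Section 5, one term accepts every incorrect encoding of a solution. This is a classical strategy for undecidability of universality, used for example in [Iba78].

## 2. Preliminaries

We follow [Bar84] and work modulo α-conversion. We write $\mathsf I=\lambda x.x$, $\mathsf K=\lambda xy.x$, $\mathsf F=\lambda xy.y$, $\mathsf D=\lambda x.xx$, $\Omega=\mathsf{DD}$ and $[M,N]=\lambda z.zMN$. Turing's fixed-point combinator is $\Theta$.

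A relation is *compatible* if it is preserved by abstraction and application. A *λ-theory* is a compatible equivalence containing $=_\beta$. A term is *inert* if each of its redexes is $\Omega$, so that its only reduct is itself.

Weak head reduction is $(\lambda x.P)Q\vec R\to_w P[Q/x]\vec R$. A *weak head normal form* (whnf) is an abstraction or a term $x\vec M$. Besides confluence, we use two classical results.

**Theorem 2.1** (Standardization [Bar84, §11.4]).

1. If $M\twoheadrightarrow_\beta\lambda x.N$, then $M\twoheadrightarrow_w\lambda x.M'$ with $M'\twoheadrightarrow_\beta N$.
2. If $M\twoheadrightarrow_\beta xN_1\cdots N_k$, then $M\twoheadrightarrow_w xM_1\cdots M_k$ with $M_i\twoheadrightarrow_\beta N_i$.
3. If $M\twoheadrightarrow_\beta N_1N_2$, then $M\twoheadrightarrow_w M_1M_2$ with $M_i\twoheadrightarrow_\beta N_i$.

**Theorem 2.2** (Inside-out reductions [Lév76]; see [Bar84, §14.2]). Let $C[\,]$ be a one-hole context and $C[M]\twoheadrightarrow_\beta N$. There are reducts $M'$ of $M$ and $N'$ of $N$, and a reduction $C[M']\twoheadrightarrow_\beta N'$ that contracts no residual of a redex of $M'$.

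The set $\mathrm{pfv}(M)$ of *permanent variables* consists of the variables free in every reduct of $M$. By confluence it is invariant under $=_\beta$, and it equals $\mathrm{fv}(N)$ for some reduct $N$. The Ohana tree $\mathrm{OT}(M)$ of [CMS25, §3.3] is the Böhm tree of $M$ in which every edge and every $\bot$ is labelled with the permanent variables of the corresponding term.

**Remark 2.3.** A λ-theory preserving $\mathrm{pfv}$ must separate some λI-terms with the same Ohana tree. Indeed, substituting $\mathsf{KI}$ for $x$ in $\Omega(xy)=\Omega(xy)y$ gives $\Omega\mathsf I=\Omega\mathsf Iy$. It must also separate $\lambda x.\Omega x$ from $\lambda x.\Omega$, which is why we start from Lévy–Longo trees.

## 3. Extended Ohana trees

### 3.1. The coinductive definition

In the approximants of [CMS25], the index of $\bot$ is a finite set of variables. We allow these variables to have arguments.

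**Definition 3.1.** *Approximants* $A$ and *fragments* $s$ are generated by
$$A::=\bot_S\mid\lambda x.A\mid s,\qquad s::=xA_1\cdots A_k\quad(k\ge0),$$
where $S$ is a finite set of fragments. Abstractions also bind inside indices.

The *leaves* of $A$ are its occurrences of some $\bot_S$ that do not lie in an index. We display them by writing $A=A^\circ[\bot_{S_1},\dots,\bot_{S_r}]$, where $A^\circ$ is a context with $r$ holes.

Formally, $S$ is a list and $\cup$ is concatenation. We use set notation because order and repetitions will be immaterial.

**Definition 3.2.**

1. The *generator* of a fragment $s=s^\circ[\bot_{S_1},\dots,\bot_{S_r}]$ is the β-normal form
$$\hat s:=\lambda w_1\ldots w_r.\,s^\circ[w_1\hat S_1,\dots,w_r\hat S_r].$$
Here the $w_i$ are fresh, and $\hat S$ denotes the list of generators of the members of $S$.
2. The *memory* of a λ-term is
$$\mathrm{mem}(M):=\{S\mid M=_\beta G\hat S\text{ for some closed }G\}.$$
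3. The *extended Ohana tree* $\mathrm{XT}(M)$ is defined coinductively. Its root carries the label $\mathrm{mem}(M)$, and it is:
   - a node $\lambda x$ with child $\mathrm{XT}(M')$, if $M\twoheadrightarrow_w\lambda x.M'$;
   - a node $x$ with children $\mathrm{XT}(M_1),\dots,\mathrm{XT}(M_k)$, if $M\twoheadrightarrow_w xM_1\cdots M_k$;
   - a leaf $\bot$, if $M$ has no whnf.

We write $M=_{\mathcal X}N$ when $\mathrm{XT}(M)=\mathrm{XT}(N)$. Trees are compared coinductively, using the same fresh variable at corresponding abstractions.

For fixed $S$, the terms $M$ with $S\in\mathrm{mem}(M)$ include all closed terms and all $\hat s$ with $s\in S$. They are closed under application and β-conversion.

**Proposition 3.3.** For a finite set $X$ of variables, $X\in\mathrm{mem}(M)$ if and only if $\mathrm{pfv}(M)\subseteq X$. Consequently, $M=_{\mathcal X}N$ implies $\mathrm{OT}(M)=\mathrm{OT}(N)$.

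*Proof.* A variable is its own generator. If $M=_\beta G\vec x$ with $G$ closed, a common reduct has its free variables among $\vec x$. Conversely, if a reduct $M'$ has this property, then $M=_\beta(\lambda\vec x.M')\vec x$.

Thus $\mathrm{mem}(M)$ determines $\mathrm{pfv}(M)$. The Böhm tree is recovered from the Lévy–Longo tree by collapsing the maximal chains of abstractions that are infinite or end in $\bot$. ∎

**Example 3.4.**

1. All closed terms without a whnf have the same tree.
2. The memory of $\mathsf W(zv_1v_2)\mathsf W$ contains $\{zv_1v_2\}$. That of $\mathsf W(zv_2v_1)\mathsf W$ does not, as one sees by substituting $\mathsf K$ for $z$. So the terms in (1) are separated.
3. The generator of $f\bot_\varnothing$ is $\lambda w.fw$. Hence $\{f\bot_\varnothing\}$ belongs to the memory of $(\lambda x.f(xx))(\lambda x.f(xx))$.

### 3.2. Finite approximations

We now give a finite test for membership in a memory. Let $A+T$ be obtained by adding $T$ to the index of every leaf of $A$, without capturing variables of $T$. We abbreviate $A+\{z\}$ to $A+z$.

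**Definition 3.5.** The *matching* relation $A\lhd M$ is defined inductively by:
$$\frac{A\lhd M}{\lambda x.A\lhd\lambda x.M}\,(\mathrm{abs})\qquad\frac{A_1\lhd M_1\quad\cdots\quad A_k\lhd M_k}{xA_1\cdots A_k\lhd xM_1\cdots M_k}\,(\mathrm{var})$$
$$\frac{\bot_{S\cup\{z\}}\lhd M\quad z\notin\mathrm{fv}(S)}{\bot_S\lhd\lambda z.M}\,(\bot\lambda)\qquad\frac{\bot_S\lhd M\quad\bot_S\lhd N}{\bot_S\lhd MN}\,(\bot@)\qquad\frac{s\in S\quad s+S\lhd M}{\bot_S\lhd M}\,(\bot{\in})$$
We put $\mathrm{App}(M):=\{A\mid A\lhd N\text{ for some reduct }N\text{ of }M\}$.

Matching is decidable. Every premise concerns a smaller term, except that of $(\bot{\in})$, which can only be derived by $(\mathrm{var})$. In particular, $(\bot{\in})$ applies only to terms of the form $x\vec M$.

**Lemma 3.6.** Let $z\notin\mathrm{fv}(A)$.

1. If $A\lhd M$, then $A+T\lhd M$.
2. If $\mathrm{fv}(M)\subseteq S$, then $\bot_S\lhd M$.
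3. If $A+z\lhd P$ and $\bot_T\lhd Q$, then $A+T\lhd P[Q/z]$.
4. $A+z\lhd P$ if and only if $A\lhd P[\Omega/z]$.
5. Suppose $A\lhd M$. Then $A\lhd N$ if $M\to_\beta N$. The same holds if $N$ is obtained from $M$ by replacing some redexes $(\lambda x.P)Q$ with $\Omega(\lambda x.P)Q$.

*Proof.* (1) Induct on the derivation, using $(s+S)+T=s+(S\cup T)$.

(2) Induct on $M$.

(3) Induct on the derivation of $A+z\lhd P$, for all $A$ with $z\notin\mathrm{fv}(A)$. In $(\mathrm{var})$, the head variable comes from $A$, so it is not $z$. The only other case needing attention is $(\bot{\in})$, with $A=\bot_S$.

- If the selected fragment is $z$, then $P=z$, and $\bot_{S\cup T}\lhd Q$ by (1).
- If it is $s\in S$, the premise is $(s+S)+z\lhd P$. The induction hypothesis gives $s+(S\cup T)\lhd P[Q/z]$, and we reapply the rule.

(4) The forward direction follows from (2) and (3) with $T=\varnothing$. For the converse, induct on the derivation. If $P=z$, then $A\lhd\Omega$, so $A$ is a leaf and $A+z\lhd z$. Otherwise $P$ has the shape required by the last rule, because $\Omega$ is neither an abstraction nor of the form $x\vec M$. Apply the induction hypothesis to the premises and reapply that rule.

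(5) Induct on the derivation. If $M=(\lambda x.P)Q$, the derivation ends with $(\bot@)$, and its left premise ends with $(\bot\lambda)$. Thus $\bot_S+x\lhd P$ and $\bot_S\lhd Q$, so $\bot_S\lhd P[Q/x]$ by (3). Inserting $\Omega$ is harmless by (2) and $(\bot@)$. All other changes take place inside the premises. ∎

By (5) and confluence, $\mathrm{App}$ is invariant under $=_\beta$. The five rules of Definition 3.5 remain valid when $A\lhd M$ is read as $A\in\mathrm{App}(M)$.

**Proposition 3.7.** $S\in\mathrm{mem}(M)$ if and only if $\bot_S\in\mathrm{App}(M)$.

*Proof.* ($\Rightarrow$) We show by induction on $s$ that $s\in T$ implies $\bot_T\lhd\hat s$. Put $T'=T\cup\{w_1,\dots,w_r\}$. By $(\bot\lambda)$ and $(\bot{\in})$, it suffices to derive
$$s+T'\lhd s^\circ[w_1\hat S_1,\dots,w_r\hat S_r].$$
The rules $(\mathrm{abs})$ and $(\mathrm{var})$ reduce this to $\bot_{S_i\cup T'}\lhd w_i\hat S_i$. That follows from $(\bot@)$, the fact that $w_i\in T'$, and the induction hypothesis. With Lemma 3.6(2), we obtain $\bot_S\lhd G\hat S$ for every closed $G$.

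($\Leftarrow$) We show by induction on the derivation that $\bot_S\lhd N$ implies $S\in\mathrm{mem}(N)$. The case $(\bot@)$ is immediate.

In the case $(\bot\lambda)$, we have $N=\lambda z.P$ and $P=_\beta G\hat Sz$. Hence $N=_\beta(\lambda\vec yz.G\vec yz)\hat S$.

In the case $(\bot{\in})$, we have $N=s^\circ[N_1,\dots,N_r]$, with subderivations of $\bot_{S\cup S_i}\lhd N_i$. Thus $N_i=_\beta G_i\hat S\hat S_i$ with $G_i$ closed. Since $s^\circ$ binds no free variable of $S$, we get $N=_\beta\hat s\,(G_1\hat S)\cdots(G_r\hat S)$. ∎

**Lemma 3.8.**

1. $\mathrm{mem}(\Omega P_1\cdots P_k)=\bigcap_i\mathrm{mem}(P_i)$.
2. For $x\notin\mathrm{fv}(S)$, the conditions $S\in\mathrm{mem}(\lambda x.M)$, $S\cup\{x\}\in\mathrm{mem}(M)$ and $S\in\mathrm{mem}(M[\Omega/x])$ are equivalent.

*Proof.* We use Proposition 3.7. The reducts of $\Omega\vec P$ are obtained by reducing the arguments, and only $(\bot@)$ can match them. The reducts of $\lambda x.M$ and $M[\Omega/x]$ are the terms $\lambda x.M'$ and $M'[\Omega/x]$ with $M\twoheadrightarrow_\beta M'$. Apply $(\bot\lambda)$ and Lemma 3.6(4), respectively. ∎

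**Theorem 3.9.** $M=_{\mathcal X}N$ if and only if $\mathrm{App}(M)=\mathrm{App}(N)$.

*Proof.* By Proposition 3.7 and standardization:

- $\bot_S\in\mathrm{App}(M)$ iff $S\in\mathrm{mem}(M)$;
- $\lambda x.A\in\mathrm{App}(M)$ iff $M\twoheadrightarrow_w\lambda x.M'$ with $A\in\mathrm{App}(M')$;
- $xA_1\cdots A_k\in\mathrm{App}(M)$ iff $M\twoheadrightarrow_w xM_1\cdots M_k$ with $A_i\in\mathrm{App}(M_i)$.

By induction on $A$, the tree determines whether $A\in\mathrm{App}(M)$. Conversely, sets of approximants are non-empty by Lemma 3.6(2). So $\mathrm{App}(M)$ determines the root, its label, and the approximants of each child. Conclude by coinduction. ∎

We next extract an approximant from each term. The parameter $Z$ collects the variables bound by the part of the term that is still being evaluated.

**Definition 3.10.** For a finite set $Z$ of variables, define an approximant $\omega_Z(M)$ and a set of fragments $m_Z(M)$ as follows.

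- If $M=\lambda z.P$ with $z\notin Z$, then $\omega_Z(M)=\lambda z.\omega_Z(P)$ and $m_Z(M)=m_{Z\cup\{z\}}(P)$.
- If $M=xM_1\cdots M_k$ with $x\notin Z$, then $\omega_Z(M)=x\,\omega_Z(M_1)\cdots\omega_Z(M_k)$ and $m_Z(M)=\{\omega_Z(M)\}$.
- Otherwise, either $M=zM_1\cdots M_k$ with $z\in Z$, or $M=M_1\cdots M_k$ with $M_1$ an abstraction and $k\ge2$. Then $m_Z(M)=\bigcup_i m_Z(M_i)$ and $\omega_Z(M)=\bot_{m_Z(M)}$.

The *direct approximant* of $M$ is $\omega(M):=\omega_\varnothing(M)$.

For instance, the first term in (1) has direct approximant $\lambda z.\bot_{\{zv_1v_2\}}$.

**Lemma 3.11.** $\omega(M)\lhd M$.

*Proof.* We prove $\omega_Z(M)+Z\lhd M$ and $\bot_{m_Z(M)\cup Z}\lhd M$ by simultaneous induction on $M$.

For abstractions, use $(\mathrm{abs})$ and $(\bot\lambda)$, noting that $z$ is not free in $m_{Z\cup\{z\}}(P)$. In the second case, the first claim follows from $(\mathrm{var})$. It implies the second by Lemma 3.6(1) and $(\bot{\in})$. In the third case the claims coincide, and follow from Lemma 3.6(1,2) and $(\bot@)$. ∎

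## 4. The λ-theory of extended Ohana trees

From now on we also read approximants as inert λ-terms, with $\bot_{\{s_1,\dots,s_n\}}$ standing for $\Omega s_1\cdots s_n$. The *frozen* term $M^\Omega$ is obtained from $M$ by replacing every redex $(\lambda x.P)Q$ of $M$ with $\Omega(\lambda x.P)Q$.

**Definition 4.1.** Let $\le$ be a compatible preorder containing $=_\beta$, and let $\equiv$ be the induced equivalence. We call $\le$ *admissible* if:

- **(A1)** $\Omega\le G$ for every closed $G$;
- **(A2)** $\Omega(\lambda x.M)\equiv\Omega(M[\Omega/x])$;
- **(A3)** $M\le N$ whenever $P^\Omega\le N$ for every reduct $P$ of $M$.

**Theorem 4.2.** For all λ-terms $M,N$, the following are equivalent:

1. $\mathrm{App}(M)\subseteq\mathrm{App}(N)$;
2. $\mathrm{App}(C[M])\subseteq\mathrm{App}(C[N])$ for every context $C[\,]$;
3. $M\le N$ for every admissible preorder.

We first derive two inequalities from the axioms. We then construct an admissible preorder that is contained in the inclusion of approximants.

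### 4.1. Compatibility

**Lemma 4.3.** Let $\le$ be admissible.

1. If $A\in\mathrm{App}(N)$, then $A\le N$.
2. $M^\Omega\le\omega(M)$.

*Proof.* By (A1), $\Omega\vec P\le G\vec P$ for every closed $G$. In particular, the arguments of $\Omega$ can be permuted or repeated up to $\equiv$. We may therefore write $\Omega\Pi$ for a finite set $\Pi$ of terms. Moving each group of arguments to the front in turn gives
$$\Omega\Pi_i\le\Omega\Pi_i'\text{ for all }i\quad\Longrightarrow\quad\Omega\Big(\bigcup_i\Pi_i\Big)\le\Omega\Big(\bigcup_i\Pi_i'\Big).\tag{2}$$

(1) We first prove $\bot_S\le\Omega\hat S$ by induction on the size of $S$. Let $s=s^\circ[\bot_{S_1},\dots,\bot_{S_r}]\in S$. The induction hypothesis and $r$ applications of (A2) give
$$\Omega s\le\Omega\big(s^\circ[\Omega\hat S_1,\dots,\Omega\hat S_r]\big)\equiv\Omega\hat s.$$
The claim follows by (2).

Now suppose $A\lhd N'$ for a reduct $N'$ of $N$. If $A=\bot_S$, Proposition 3.7 gives $N'=_\beta G\hat S$, whence $A\le\Omega\hat S\le N'$. The other cases follow by induction on $A$ and compatibility.

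(2) Let $M^Z$ be $M^\Omega$ with $\Omega$ substituted for each variable of $Z$. We prove simultaneously
$$M^Z\le\omega_Z(M),\qquad\Omega M^Z\le\Omega\,m_Z(M),$$
following the cases of Definition 3.10.

If $M=\lambda z.P$, the first inequality follows by compatibility. For the second, (A2) gives $\Omega M^Z\equiv\Omega P^{Z\cup\{z\}}$, and the induction hypothesis applies.

If $M=x\vec M$ with $x\notin Z$, the first inequality follows by compatibility and implies the second.

In the remaining case, $M^Z=\Omega M_1^Z\cdots M_k^Z$. The first inequality follows from the induction hypothesis and (2). It implies the second, since $\Omega M^Z\le\mathsf IM^Z=_\beta M^Z$. ∎

Let $\lhd_w$ be generated by the rules of Definition 3.5 together with
$$\frac{M\to_wM'\qquad A\lhd_wM'}{A\lhd_wM}\,(\mathrm{wh}).$$

**Lemma 4.4.** $A\in\mathrm{App}(M)$ if and only if $A\lhd_wM$.

*Proof.* All six rules are valid for $\mathrm{App}$. Conversely, we show by induction on a derivation of $A\lhd N$ that $A\lhd_wM$ whenever $M\twoheadrightarrow_\beta N$. For $(\bot{\in})$, apply the induction hypothesis to the premise. For each other rule, Theorem 2.1 gives a weak head reduct of $M$ of the required shape, whose components reduce to those of $N$. ∎

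Write $M\lesssim N$ if
$$\mathrm{App}(M\theta\,\vec Q)\subseteq\mathrm{App}(N\theta\,\vec Q)$$
for every substitution $\theta$ and every list $\vec Q$ of terms. This is a preorder containing $=_\beta$.

**Lemma 4.5** (Context Lemma). The preorder $\lesssim$ is compatible.

*Proof.* Assume $M\lesssim N$. First, $\lambda x.M\lesssim\lambda x.N$. If $\vec Q$ is non-empty, a β-step absorbs its first element into the substitution. If it is empty, the approximants of an abstraction depend monotonically on those of its body, by Lemma 3.8(2) and the proof of Theorem 3.9.

Choose a non-empty list $\vec x$ containing $\mathrm{fv}(MN)$. Put $F=\lambda\vec x.M$ and $G=\lambda\vec x.N$, so that $F\lesssim G$. For a fresh variable $h$, we claim that for all $A$ and $P$,
$$A\lhd_wP[F/h]\quad\Longrightarrow\quad A\in\mathrm{App}(P[G/h]).\tag{3}$$
We induct on the derivation.

If $P=h$, use $F\lesssim G$. Suppose $P\ne h$. If the last rule is one of the original five, then $P$ has the shape it requires, because $F$ is an abstraction. We apply the induction hypothesis to the premises.

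If the last rule is $(\mathrm{wh})$, there are two cases.

- $P\to_wP'$. Apply the induction hypothesis to $P'$ and use β-invariance.
- $P=hP_1\cdots P_k$ with $k\ge1$. Write $F=\lambda x.F_0$ and $P'=F_0[P_1/x]P_2\cdots P_k$. The premise concerns $P'[F/h]$. By the induction hypothesis, $A$ approximates
$$P'[G/h]=_\beta F\,P_1[G/h]\cdots P_k[G/h].$$
Since $F\lesssim G$, it also approximates $P[G/h]$.

This proves (3). Taking $P=C[h\vec x]\theta\,\vec Q$ gives $C[M]\lesssim C[N]$. ∎

**Lemma 4.6** (Freezing). If $A\in\mathrm{App}(C[M])$ for a one-hole context $C[\,]$, then $A\in\mathrm{App}(C[P^\Omega])$ for some reduct $P$ of $M$.

*Proof.* Let $C[M]\twoheadrightarrow_\beta N$ with $A\lhd N$. Theorem 2.2 gives a reduct $P$ of $M$, a reduct $N'$ of $N$, and a reduction $C[P]\twoheadrightarrow_\beta N'$ contracting no residual of a redex of $P$.

Mark these residuals, and insert $\Omega$ in front of every marked redex. This translation commutes with substitution and with contraction of unmarked redexes. Hence $C[P^\Omega]$ reduces to the translation of $N'$, which $A$ matches by Lemma 3.6(5). ∎

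*Proof of Theorem 4.2.* We check that $\lesssim$ is admissible. It is compatible by Lemma 4.5.

- A term $\Omega\vec Q$ has no whnf, so its approximants are the $\bot_S$ with $S\in\bigcap_i\mathrm{mem}(Q_i)$. These also approximate $G\vec Q$ when $G$ is closed. This gives (A1).
- After any substitution and application to any arguments, the two sides of (A2) have no whnf. They have the same memory by Lemma 3.8.
- For (A3), apply Lemma 4.6 to the context $(\lambda\vec x.[\,])\,\theta(\vec x)\,\vec Q$, where $\vec x$ lists the domain of $\theta$.

Thus condition 3 implies condition 2, which trivially implies condition 1.

Assume condition 1, and let $\le$ be admissible. For every reduct $P$ of $M$, Lemma 3.11 gives $\omega(P)\in\mathrm{App}(M)\subseteq\mathrm{App}(N)$. By Lemma 4.3,
$$P^\Omega\le\omega(P)\le N.$$
Therefore $M\le N$ by (A3). ∎

**Corollary 4.7.** $\mathcal X$ is a λ-theory. It refines both Ohana tree equality and Lévy–Longo tree equality, and in particular it is consistent.

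*Proof.* Combine Theorems 3.9 and 4.2 with Proposition 3.3. ∎

### 4.2. Continuous approximation

**Theorem 4.8** (Continuous Approximation).

1. On approximants, $\lhd$ is a decidable preorder.
2. $\mathrm{App}(M)$ is the ideal generated by the direct approximants of the reducts of $M$.
3. For every one-hole context, $\mathrm{App}(C[M])=\bigcup_{A\in\mathrm{App}(M)}\mathrm{App}(C[A])$.

In particular, $=_{\mathcal X}$ is decidable on inert terms.

*Proof.* We use Lemma 4.3 for $\lesssim$. An approximant $B$ is inert, so $\mathrm{App}(B)=\{A\mid A\lhd B\}$.

Since $\omega(B)=B$, Lemma 3.11 gives reflexivity. If $A\lhd B$ and $B\in\mathrm{App}(M)$, then $B\lesssim M$, so $A\in\mathrm{App}(M)$. This proves transitivity and downward closure.

If $A\lhd P$, then $A\lhd P^\Omega$ by Lemma 3.6(5). Since $P^\Omega\lesssim\omega(P)$, we obtain $A\lhd\omega(P)$. Any two approximants of $M$ match a common reduct $P$, so $\omega(P)\in\mathrm{App}(M)$ is an upper bound for them. This proves the second statement.

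In the third statement, one inclusion follows from $A\lesssim M$. The other follows from Lemma 4.6 and $P^\Omega\lesssim\omega(P)$.

Finally, inert terms satisfy $M=_{\mathcal X}N$ exactly when $\omega(M)\lhd\omega(N)$ and $\omega(N)\lhd\omega(M)$. ∎

### 4.3. Digression: why labels must be limits

An Ohana label is a finite object computable with an oracle for the halting problem. Such labels cannot describe any coarsening of $\mathcal X$ that is a λ-theory and remembers variables.

**Proposition 4.9.** Let $\mathcal T\supseteq\mathcal X$ be a λ-theory that preserves $\mathrm{pfv}$. Then $\mathcal T$ is $\Pi^0_2$-hard on terms without a whnf.

*Proof.* Let $\varphi_e$ be the $e$-th partial computable function, and write $\bar n$ for the term $\mathsf{succ}^n(\mathsf 0)$. By unbounded search, we can compute a closed $T_e$ such that $T_e\bar n=_\beta\mathsf I$ if $\varphi_e(n)$ is defined, while $T_e\bar n$ has no whnf otherwise. Put
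$$\mathsf H=\lambda gxl.gx(xl),\qquad G_{e,n}=\Theta\big(\lambda gk.T_ek\,\mathsf H\,(g(\mathsf{succ}\,k))\big)\bar n,\qquad M_e=G_{e,0}\,x\,l\,x.$$
We have $G_{e,n}\twoheadrightarrow_wT_e\bar n\,\mathsf H\,G_{e,n+1}$. If $\varphi_e(n)$ is defined, then $T_e\bar n\,u\twoheadrightarrow_wu$ for a variable $u$, and so
$$G_{e,n}\,x\,(x^n(l))\twoheadrightarrow_wG_{e,n+1}\,x\,(x^{n+1}(l)).$$
Whether or not $\varphi_e$ is total, neither $G_{e,0}xl$ nor $M_e$ has a whnf.

Suppose $\varphi_e$ is total. We claim that
$$\mathrm{mem}(M_e)=\mathrm{mem}(x)\cap\bigcup_n\mathrm{mem}(x^n(l)).$$
The inclusion $\supseteq$ holds because $G_{e,n}$ is closed. For the converse, every weak head reduct of $G_{e,0}xl$ has the form $R\,(x^n(l))$. On a term without a whnf, a derivation of $\lhd_w$ can end only with $(\mathrm{wh})$ or $(\bot@)$. Thus a derivation for $M_e$ eventually splits off $x$, and then some $x^n(l)$.

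Fix an index $e_0$ of a total function. The claim shows that $M_e=_{\mathcal X}M_{e_0}$ whenever $\varphi_e$ is total.

Otherwise, let $n$ be least with $\varphi_e(n)$ undefined. Substitute $\lambda p.p\mathsf F$ for $x$. For $l$, substitute $[\mathsf I,\dots[\mathsf I,[c,\mathsf I]]\dots]$ with $n$ outer pairs, where $c$ is a fresh variable. Then $x^n(l)$ becomes convertible to $[c,\mathsf I]$, and $x^{n+1}(l)$ to $\mathsf I$.

The instance of $M_{e_0}$ is therefore convertible to a closed term. The instance of $M_e$ reduces to $T_e\bar n$ applied to arguments that include $[c,\mathsf I]$, so $c$ is permanent in it. Hence $M_e=_{\mathcal T}M_{e_0}$ exactly when $\varphi_e$ is total, which is a $\Pi^0_2$-complete condition. ∎

This applies in particular to the observational equivalence of Ohana trees considered in [CMS25, §7.2], which contains $\mathcal X$ by Corollary 4.7.

## 5. The relational model with infinite multiplicities

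We present the model $\mathcal E$ of [CES10] as a type system. Let $\overline{\mathbb N}=\mathbb N\cup\{\infty\}$, with $0\cdot\infty=0$. A *multiset* has finite support and multiplicities in $\overline{\mathbb N}$. We write $[k\alpha]$ for $k$ copies of $\alpha$. Types are generated by
$$\alpha::=*\mid\mu\multimap\alpha,$$
where $\mu$ is a multiset of types, subject to the single identification $*=[\infty*]\multimap *$.

An environment assigns multisets to finitely many variables. Derivations are finite and use the rules
$$\frac{}{x:[\alpha]\vdash x:\alpha}\qquad\frac{\Gamma,x:\mu\vdash M:\alpha}{\Gamma\vdash\lambda x.M:\mu\multimap\alpha}\qquad\frac{\Gamma\vdash M:(\sum_in_i[\alpha_i])\multimap\beta\qquad(\Gamma_i\vdash N:\alpha_i)_i}{\Gamma+\sum_in_i\Gamma_i\vdash MN:\beta}.$$
In the last rule the family is finite, possibly empty, and $n_i\in\overline{\mathbb N}\setminus\{0\}$. We have $M=_{\mathcal E}N$ when the two terms have the same typings $(\Gamma,\alpha)$.

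**Theorem 5.1.** From a Diophantine equation one can compute inert λI-terms $B,B'$ such that $B=_{\mathcal E}B'$ if and only if the equation has no solution in positive integers.

The typings of $B'$ will describe all candidate solutions. Those of $B$ will describe the candidates in which an error can be found.

### 5.1. Counting with types

**Lemma 5.2** (cf. [CES10]). The only type of $\Omega$ is $*$, and $\mathsf U:=\Omega\mathsf I$ has no type.

*Proof.* We have $\vdash\mathsf D:\mu\multimap\alpha$ exactly when $\mu=[\nu\multimap\alpha]+\nu$ for some $\nu$. Call $\mu$ a *witness for* $\alpha$ if $\mathsf D$ has type $\mu\multimap\alpha$ and every type in $\mu$. Then $\Omega$ has type $\alpha$ exactly when a witness exists.

If $\mu$ is a witness, so is $\nu$. Giving $*$ depth zero, the type $\nu\multimap\alpha$ has smaller depth than $\mu\multimap\alpha$ unless the latter is $*$. A witness minimizing this depth therefore forces $\alpha=*$. Conversely, $[\infty*]$ is a witness for $*$.

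Finally, the types of $\mathsf I$ are $[\alpha]\multimap\alpha$, and none of them is $*$. ∎

Put $t_k=[k*]\multimap[\,]\multimap *$ for $k\in\overline{\mathbb N}$. The types $t_k$ with $k\ge1$ are *tokens*. The two types $t_0$ and $[\,]\multimap *$ are *idle*.

Let $|P|$ be the set of environments $\Gamma$ with $\Gamma\vdash P:*$, after deleting the idle elements of each $\Gamma(x)$. We call $P$ a *gadget* if $|P|$ contains the empty environment $0$. For a list $L$ of gadgets, $\mathrm{span}(L)$ is the set of finite $\overline{\mathbb N}$-linear combinations of elements of the sets $|P|$, for $P$ in $L$. Define
$$\mathrm{open}(u;L):=u\,(\Omega L)\,\mathsf U,\qquad\mathrm{free}(u):=u\,\Omega\,\mathsf U,\qquad\mathrm{pay}(u,y):=\lambda z.\,u\,\big(\Omega(y(\Omega z)\mathsf U)\big)\,z,$$
where $u\ne y$. Thus $\mathrm{free}(u)$ is $\mathrm{open}(u;L)$ with $L$ empty.

**Lemma 5.3.** These terms are gadgets, and:

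1. $|\Omega L|=\mathrm{span}(L)$, and $\Omega L$ has no type other than $*$.
2. The non-zero elements of $|\mathrm{open}(u;L)|$ are the environments $u:[t]+\Gamma$, with $t$ a token and $\Gamma\in\mathrm{span}(L)$.
3. $|\mathrm{pay}(u,y)|$ contains $u:[t]+y:[t']$ for all tokens $t,t'$. Its non-zero elements that contain only $t_1$ have the form $u:[t_1]+y:[n\,t_1]$ with $n\ge1$.

*Proof.* (1) Each argument of $\Omega$ must be typed with $*$, with total multiplicity $\infty$. This gives $|\Omega L|\subseteq\mathrm{span}(L)$. For the converse, complete a linear combination by adding $\infty$ copies of an idle typing of each gadget.

(2) By Lemma 5.2, the head $u$ has a type $t_k$. If $k=0$, we obtain $0$. If $k\ge1$, one copy of $\Omega L$ can contribute any element of its span, while the other copies contribute $0$.

(3) The abstraction has type $*$ exactly when its body has type $*$ with $z:[\infty*]$. The head $u$ then has a type $[k*]\multimap[j*]\multimap *$. Taking $k=0$ and $j=\infty$ gives an idle typing.

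If $u$ has a token type, then $j=0$. The required copies of $z$ must come from $\Omega z$, and they are present exactly when at least one copy of $y$ has a token type. One such copy suffices, and all others can be idle. Finally, if $u$ has an idle type, then $k=0$ and the resulting element is $0$. ∎

Thus $\mathrm{pay}(u,y)$ produces a token on $u$ at the price of at least one token on $y$. This lets us compare numbers. To multiply them, we group tokens under binders.

For a set $V$ of variables, let $\mathrm{pad}(V)$ list the gadgets $u\mathsf U$ and $u\mathsf U\mathsf U$ for $u\in V$. As arguments of $\Omega$, they force both idle types to have multiplicity $\infty$ on each $u\in V$, and have no other effect. Given variables $b_p,f,y_p,y'_p$, put
$$\mathrm{bag}_p(L):=b_p\big(\lambda fy_py'_p.\ \Omega\ \mathrm{pad}(\{f,y_p,y_p'\})\ L\big).$$
Let $\iota$ contain $\infty$ copies of each idle type. For multisets $\phi,\nu,\nu'$ without idle elements, the type
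$$c(\phi,\nu,\nu'):=(\phi+\iota)\multimap(\nu+\iota)\multimap(\nu'+\iota)\multimap *$$
is called a *cell*. We say that $L$ *produces this cell with* $\Delta$ if the environment $\Delta,f:\phi,y_p:\nu,y_p':\nu'$ belongs to $\mathrm{span}(L)$.

By Lemma 5.3(1), $|\mathrm{bag}_p(L)|$ consists of $0$ and the environments
$$b_p:\Big[\big(\textstyle\sum_in_i[c_i]\big)\multimap *\Big]+\sum_in_i\Delta_i,\tag{4}$$
where the family is finite and non-empty, and $L$ produces $c_i$ with $\Delta_i$. Different copies of a cell may be produced in different ways.

### 5.2. Encoding Diophantine equations

By introducing auxiliary unknowns, we transform the given equation into a system over the positive integers with equations of the forms
$$x=1,\qquad x=x',\qquad x+x'=x'',\qquad x\cdot x'=x''.$$
The unknowns within each equation are distinct. Add fresh unknowns $e,e'$ and the equations $e=1$, $e'=1$.

The set $X$ of *global counters* consists of all unknowns of the system and one further variable $g$. Each product equation $p$ receives a variable $b_p$ and two *local counters* $Y_p=\{y_p,y'_p\}$.

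A *configuration* is an environment on $X$ and the $b_p$ such that:

- each global counter carries a multiset of tokens;
- each $b_p$ carries a multiset of types $\mu\multimap *$, with $\mu$ a non-empty multiset of cells;
- in each such cell $c(\phi,\nu,\nu')$, the three multisets consist of tokens, and $\nu,\nu'$ are empty if $\phi$ is empty.

A cell is *live* if $\phi$ is non-empty. For a global counter, $\#x\in\overline{\mathbb N}$ is its number of tokens. For a local counter, $\#_cy$ is its number of tokens in the cell $c$, and $\#y$ is the total over all cells of $b_p$, with multiplicities. Put $\#_cx=\#x$ for global $x$, and extend both counts additively to sets of counters.

We use three kinds of *constraints*, in which $I$ and $J$ are disjoint sets of counters.

- A *unit constraint* is $\#x<2$, for a global $x\ne g$.
- A *total constraint* is $\#I<\#J$, where $I\cup J$ contains at most one local counter.
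- A *cell constraint* at $p$ requires $\#_cI<\#_cJ$ for every live cell of $b_p$, where $I,J\subseteq(X\setminus\{g\})\cup Y_p$.

Write $I\doteq J$ for the two constraints $I<J\cup\{e\}$ and $J<I\cup\{e\}$. When $\#e=1$, they say that the two counts are finite and equal. We impose:

- $\#\varnothing<\#\{x\}$ for every $x\in X$, and $\#x<2$ for every equation $x=1$;
- the total constraints $\{x\}\doteq\{x'\}$ and $\{x,x'\}\doteq\{x''\}$ for the equations $x=x'$ and $x+x'=x''$, respectively;
- for a product $p$, say $x\cdot x'=x''$, the cell constraints $\{y_p\}\doteq\{e'\}$ and $\{y'_p\}\doteq\{x'\}$, and the total constraints $\{y_p\}\doteq\{x\}$ and $\{y'_p\}\doteq\{x''\}$.

A configuration is *simple* if it has finitely many cells and tokens counted with multiplicity, all its tokens are $t_1$, $\#g=1$, and every cell has $\phi=[t_1]$.

**Lemma 5.4.** If a configuration satisfies all constraints, the system is solvable. If the system is solvable, a simple configuration satisfies all constraints.

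*Proof.* Suppose the constraints hold. All global counts are positive, and the linear equations hold with finite values. For a product, each live cell has one token on $y_p$ and $\#x'$ tokens on $y'_p$. There are therefore exactly $\#x$ live cells, all three counts are finite, and $\#x''=\#x\cdot\#x'$.

Conversely, give each unknown as many copies of $t_1$ as its value, and give $g$ one copy. For a product whose factors have values $m,n$, give $b_p$ the single type $[m\,c]\multimap *$, where $c=c([t_1],[t_1],[n\,t_1])$. ∎

We now build gadgets that detect violated constraints. For a set $Z$ of counters, let $R_Z(I,J)$ list
$$\mathrm{free}(u)\quad(u\in Z\setminus J),\qquad\mathrm{pay}(u,y)\quad(u\in Z\cap J,\ y\in Z\cap I).$$
Write $R_Z=R_Z(\varnothing,\varnothing)$. Let $L(I,J)$ consist of $R_X(I,J)$ and, for every $p$, the gadget
$$\mathrm{bag}_p\big(\mathrm{open}(f;R_{X\cup Y_p}(I,J))\big).$$
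Put $\mathrm{All}=L(\varnothing,\varnothing)$. By Lemma 5.3 and (4), $\mathrm{span}(\mathrm{All})$ is exactly the set of configurations.

To each constraint $\kappa$ we associate a list $L_\kappa$.

- For the unit constraint on $x$, it consists of $\mathrm{open}(x;\mathrm{open}(x;\mathrm{All}))$.
- For a total constraint, it is $L(I,J)$.
- For a cell constraint at $p$, it consists of $\mathrm{bag}_q(\mathrm{open}(f;R_{Y_q}))$ for all $q\ne p$, and
$$\mathrm{bag}_p\Big(\mathrm{open}(f;R_{Y_p}),\ \mathrm{open}\big(f;\mathrm{open}(g;R_{X\cup Y_p}(I,J))\big)\Big).$$

**Lemma 5.5.** A simple configuration in $\mathrm{span}(L_\kappa)$ violates $\kappa$.

*Proof.* Decompose the configuration using Lemma 5.3 and (4). There is no cancellation, so every non-zero contribution of a free or pay gadget has a finite coefficient and contains only $t_1$. By Lemma 5.3(3), each contribution from a list $R_Z(I,J)$ has at least as many tokens on $I$ as on $J$.

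For a total constraint, every token on a counter comes from such a contribution. Summing gives $\#J\le\#I$.

For a unit constraint, the token on $g$ must be produced inside both nested occurrences of $\mathrm{open}(x;-)$. Hence $\#x\ge2$.

For a cell constraint, global tokens can be produced only by $\mathrm{open}(g;-)$. Since $\#g=1$, that gadget makes exactly one non-zero contribution, in some live cell $c$ of $b_p$. This cell has only one token on $f$, so all its tokens on local counters come from the same contribution. Therefore $\#_cJ\le\#_cI$. ∎

**Lemma 5.6.** A configuration that violates some constraint belongs to $\mathrm{span}(L_\kappa)$ for some constraint $\kappa$.

*Proof.* Choose a violated constraint $\kappa$, taking $\#\varnothing<\#\{g\}$ if $\#g=0$. When producing a live cell, we let one token on $f$ carry all its contents. Its other tokens on $f$ carry $0$.

*Unit constraint.* Remove two tokens from $x$. What remains is a configuration, so it belongs to $\mathrm{span}(\mathrm{All})$. The two removed tokens open the two nested gadgets.

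*Total constraint.* We have $\#J\le\#I$.

Suppose first that $\#I$ is finite. Then the cells and types containing tokens on $I\cup J$ have finite multiplicities, and we list their copies separately. Inject the tokens on $J$ into those on $I$. Each resulting pair contains at most one local token. Produce the pair with a pay gadget, inside the cell of that local token if there is one, and at top level otherwise. Produce the remaining tokens on counters with free gadgets.

Suppose next that $\#I=\infty$. Since supports are finite, some token on $I$ has multiplicity $\infty$, or lies in a cell of multiplicity $\infty$, or lies in a type of some $b_p$ of multiplicity $\infty$. Adding copies of that token, cell or type does not change the configuration. For each token on $J$ of multiplicity $n$, add $n$ copies of this object, and use one token on $I$ in each to pay for it. If the token on $J$ is local, the paying token is global, and the payment takes place in the former's cell. All remaining tokens on counters are produced freely. Only finitely many distinct contributions are needed.

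*Cell constraint.* Here $\#g\ge1$, and some live cell $c$ satisfies $\#_cJ\le\#_cI$. Split off one copy of a type of $b_p$ containing $c$, and one copy of $c$ within it. Produce all other cells with free gadgets.

In the selected copy, use the second alternative of $L_\kappa$, opening it with one token on $f$ and one on $g$. It remains to produce its local tokens and all other global tokens from $R_{X\cup Y_p}(I,J)$. If $\#_cI$ is finite, use an injection as above. Otherwise a token of multiplicity $\infty$ on $I$ pays for all tokens on $J$. ∎

*Proof of Theorem 5.1.* Take a fresh variable $v$, and let $V$ consist of $v$, the global counters and the $b_p$. If the constraints are $\kappa_1,\dots,\kappa_n$, put
$$B:=\Omega\ \mathrm{pad}(V)\ \mathrm{open}(v;L_{\kappa_1})\cdots\mathrm{open}(v;L_{\kappa_n}),\qquad B':=B\ \mathrm{open}(v;\mathrm{All}).$$
Both are inert λI-terms. Their only type is $*$, and all their free variables are padded. Their typings are therefore determined by $|B|$ and $|B'|$. By Lemma 5.3(1),
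$$B=_{\mathcal E}B'\quad\Longleftrightarrow\quad|\mathrm{open}(v;\mathrm{All})|\subseteq|B|.$$

If the system is unsolvable, every configuration violates a constraint by Lemma 5.4. The inclusion then follows from Lemma 5.6.

If it is solvable, let $\Gamma$ be a simple configuration satisfying all constraints. Then $v:[t_1]+\Gamma$ belongs to the left-hand side. Suppose it belongs to $|B|$. As it has exactly one token on $v$, it comes from a single gadget $\mathrm{open}(v;L_\kappa)$. Thus $\Gamma\in\mathrm{span}(L_\kappa)$, contradicting Lemma 5.5. ∎

**Corollary 5.7.** Let $T$ assign an object to each λ-term, and suppose that $T(M)=T(N)$ is recursively enumerable on inert terms. Then $T$ does not capture $=_{\mathcal E}$, even on closed inert λI-terms.

*Proof.* Diophantine equations without a positive solution do not form a recursively enumerable set [Mat93]. Apply Theorem 5.1, abstracting the variables of $V$ in both terms. ∎

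The hypothesis holds whenever inert terms receive computable finite trees whose labels can be compared effectively. This covers Böhm, Lévy–Longo, Berarducci and Ohana trees. It also covers extended Ohana trees, by Theorem 4.8. Some such hypothesis is necessary, since one could otherwise label a single node with the whole denotation.

## 6. Conclusions and future work

Remembering variables is compatible with erasure, provided that trees also remember the fragments in which those variables occur. The resulting λ-theory $\mathcal X$ has a continuous approximation theory and is decidable on inert terms. The model $\mathcal E$ goes further in a different direction: it can count inside a meaningless term, and this makes its equality undecidable before any evaluation takes place.

Our construction of $\mathcal X$ is syntactic. The linear approximation and the multi-type model of [CMS25] do not yet have counterparts here.

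**Problem 6.1.** Is $\mathcal X$ induced by a Taylor expansion, or by a model defined independently of approximants?
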